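\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem*{axiomprime}{Axiom 4$'$}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}

\title{\textsc{Partial Bayesian Updating:\\ A Short Proof and a Correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Under partial bayesian updating (PB), a maxmin decision maker conditions those of her priors that pass a likelihood ratio test. The main theorem of \citet{Kovach} says that two axioms characterize this rule. I give a short proof that the axioms imply PB: the threshold is set by the least likely prior that is compatible with conditional preferences. The converse is false as stated. It becomes true when one axiom is weakened, and I give a short proof of the resulting equivalence, which contains the original implication.

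\bigskip
\noindent\textbf{Keywords:} Ambiguity Aversion, Multiple Priors, Maximum Likelihood Updating, Partial Bayesian Updating

\section{Introduction}

The maxmin expected utility (MEU) model of \citet{GS89} explains the choices described by \citet{Ellsberg} by giving the decision maker a set of priors. When she observes an event, she has to decide which of those priors still deserve to be conditioned on it.

Consider Nora, a physician whose patient has one of three conditions. Three studies put the frequencies of the conditions at
\[
\pi_1=(.45,\,.45,\,.10),\qquad \pi_2=(.60,\,.20,\,.20),\qquad \pi_3=(.20,\,.20,\,.60).
\]
A scan excludes the third condition, a result to which the studies gave probabilities $.9$, $.8$ and $.4$. Under full bayesian updating (FB), Nora conditions all of her priors. Under maximum likelihood updating (ML), she conditions only $\pi_1$. Under \textbf{partial bayesian updating} (PB), she conditions the priors whose likelihood reaches some fraction of the highest one.

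Theorem 1 of \citet{Kovach} states that, for conditional MEU preferences, PB is equivalent to two axioms, Weak Planning Consistency and Monotone Reduction Consistency.\footnote{All references are to the arXiv version dated March 15, 2023. I have not compared it with the journal version.} In this paper I give a simpler proof that the axioms imply PB, under exactly his hypotheses (Theorem~\ref{thm:suff}). Call a prior \emph{compatible} if its update is one of the agent's posteriors. The first axiom says that every posterior comes from a compatible prior. The second says that any prior at least as likely as a compatible one is compatible. Since the compatible priors form a compact set, one of them is least likely, and its likelihood is the threshold.

I do not prove the converse as it is stated, because it is false. Suppose Nora uses ML, which is a case of PB. Her only posterior is $(\frac12,\frac12,0)$. This is the update of $\pi_1$, but it is also the update of $\pi_3$, so $\pi_3$ is compatible even though she discarded it. The second axiom then requires the more likely prior $\pi_2$ to be compatible, and it is not.

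The remedy is to impose the second axiom only on priors that are most likely among those with the same update. With this change the equivalence holds (Theorem~\ref{thm:equiv}). The axiom has been weakened, so the corrected theorem contains the original implication. Section~\ref{sec:further} shows that the original axiom can exclude every rule strictly between FB and ML, and that the same short argument characterizes PB with a constant threshold.

\subsection{Related literature}

FB was axiomatized by \citet{Pires}. ML was axiomatized by \citet{GS93} for preferences that are both maxmin and Choquet, and by \citet{Cheng} for MEU preferences in general. \citet{Cheng} also characterizes a different family of rules between FB and ML, and \citet{Hill} characterizes a more general update based on confidence in beliefs. Likelihood thresholds appear in the learning model of \citet{ES07} and in the $\alpha$-cut rule of \citet{Cattaneo}.

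The closest work is \citet{Kovach}, which contains the only earlier proof of the theorem that I know of. The model, the axioms and the notion of an $A$-maximal randomization are his. So is the plan of first placing the posteriors inside the FB set and then locating a cutoff. My two lemmas are not new, although I prove them in full. Lemma~\ref{lem:sep} is the usual separation argument; compare \citet{GM02} and Kovach's Lemma~1. Lemma~\ref{lem:plan} corresponds to Kovach's Step~1 and rests on the identity behind the theorem of \citet{Pires}. What I add is the choice of cutoff, which removes most of the remaining work, together with the counterexample and the corrected equivalence.

\section{Model and notation}\label{sec:model}

Let $S$ be a finite set of states, $\Sigma$ an algebra on $S$, and $X$ a convex subset of a vector space. An \emph{event} is a nonempty member of $\Sigma$. Acts are maps $f:S\to X$; they are mixed state by state, and $\F$ is the set of all of them. Elements of $X$ are identified with constant acts. The act $fAg$ agrees with $f$ on $A$ and with $g$ elsewhere. The primitive is a preference $\succsim_A$ on $\F$ for each event $A$, and $\succsim$ stands for $\succsim_S$. An event $A$ is \emph{nonnull} (unambiguously $\succsim$-nonnull, in Kovach's terms) if $xAy\succ y$ whenever $x\succ y$.

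\begin{definition}
Let $u:X\to\R$ be affine and nonconstant, and let $K\subseteq\Delta(S)$ be nonempty, closed and convex. The pair $(u,K)$ is an \textbf{MEU representation} of a preference if the preference is represented by
\[
U_K(f):=\min_{\pi\in K}\sum_{s\in S}\pi(s)u(f(s)).
\]
\end{definition}

Suppose $(u,\C)$ represents $\succsim$ and $A$ is nonnull. For $x\succ y$ we have $U_\C(xAy)-u(y)=(u(x)-u(y))\min_{\pi\in\C}\pi(A)$, so the \emph{likelihood} $\pi(A)$ is positive for every $\pi\in\C$. Write $\pi_A$ for the Bayesian update of $\pi$ and $m_A:=\max_{\pi\in\C}\pi(A)$. Given $\rho(A)\in[0,1]$, say that $\pi\in\C$ \emph{passes the test} if $\pi(A)\ge\rho(A)m_A$, and put
\[
\C_A^{\rho}:=\{\pi_A\mid \pi\in\C,\ \pi(A)\ge\rho(A)m_A\}.
\]
The cases $\rho(A)=0$ and $\rho(A)=1$ are denoted $\C_A^{FB}$ and $\C_A^{ML}$. Each of these sets is compact and convex. Indeed, $\pi\mapsto\pi_A$ is continuous on $\C$, and it maps segments onto segments because
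\[
\big((1-\lambda)\pi+\lambda\nu\big)_A=(1-w)\pi_A+w\nu_A,
\qquad w=\frac{\lambda\nu(A)}{(1-\lambda)\pi(A)+\lambda\nu(A)},
\]
where $w$ runs over $[0,1]$ as $\lambda$ does.

\begin{definition}
The collection $\{\succsim_A\}$ has a \textbf{PB representation} if $\succsim$ has an MEU representation $(u,\C)$ and, for each nonnull $A$, there is $\rho(A)\in[0,1]$ such that $(u,\C_A^\rho)$ represents $\succsim_A$. The representation is \textbf{constant} if $\rho(A)$ does not depend on $A$.
\end{definition}

\begin{example}\label{ex:nora}
Nora's problem is adapted from Kovach's Example~1. Let $S=\{1,2,3\}$, $\Sigma=2^S$, $X=[0,1]$, $u(x)=x$, and $\C=\operatorname{conv}\{\pi_1,\pi_2,\pi_3\}$ with the priors given in the introduction. Every event is nonnull. For each event $B$, let $\succsim_B$ be represented by $(u,\C_B^{ML})$. This is a PB representation with $\rho\equiv1$. At $A=\{1,2\}$ only $\pi_1$ passes the test, so $\C_A^{ML}=\{(\frac12,\frac12,0)\}$.
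\end{example}

\section{Behavioral foundations}\label{sec:axioms}

Axioms \ref{ax:meu}--\ref{ax:mrc} are those of \citet{Kovach}. The first two are maintained throughout.

\begin{axiom}[Conditional MEU]\label{ax:meu}
The relation $\succsim$ is nontrivial. For every event $A$, all $f,g,h\in\F$, $x,y\in X$ and $\lambda\in(0,1)$:
\begin{itemize}
\item[(a)] $\succsim_A$ is complete and transitive;
\item[(b)] $f\succsim_A g$ if and only if $\lambda f+(1-\lambda)x\succsim_A\lambda g+(1-\lambda)x$;
\item[(c)] if $f\succ_A g\succ_A h$, then $\beta f+(1-\beta)h\succ_A g\succ_A\gamma f+(1-\gamma)h$ for some $\beta,\gamma\in(0,1)$;
\item[(d)] if $f(s)\succsim_A g(s)$ at every $s\in A$, then $f\succsim_A g$;
\item[(e)] if $f\sim_A g$, then $\lambda f+(1-\lambda)g\succsim_A f$;
\item[(f)] $x\succsim_A y$ if and only if $x\succsim y$.
\end{itemize}
\end{axiom}

\begin{axiom}[Consequentialism]\label{ax:con}
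Acts that agree on an event $A$ are indifferent under $\succsim_A$.
\end{axiom}

The one result from decision theory that I use is the theorem of \citet{GS89}; see \citet{GMM04} for convex $X$. It states that a nontrivial relation satisfies (a)--(e), with $S$ in place of $A$ in (d), if and only if it has an MEU representation $(u,K)$. Moreover, $K$ is unique and $u$ is unique up to a positive affine transformation. By (f), the same $u$ can be used at every event. From now on $(u,\C_A)$ represents $\succsim_A$, and $\C:=\C_S$. By uniqueness, a PB representation exists exactly when, for each nonnull $A$, we have $\C_A=\C_A^\rho$ for some $\rho(A)$.

The remaining axioms are stated at a given nonnull event $A$.

\begin{axiom}[Weak Planning Consistency]\label{ax:wpc}
For all $f\in\F$ and $x\in X$, if $fAx\succsim x$ then $f\succsim_A x$.
\end{axiom}

\subsection{Objective randomizations}

For $\alpha\in\Delta(S)$, let $f^\alpha$ be the constant act $\sum_s\alpha(s)f(s)$. Say that a preference \emph{accepts} $\alpha$ if it ranks $f^\alpha$ weakly above $f$ for every $f\in\F$. By Lemma~\ref{lem:sep} in the appendix, an MEU preference accepts exactly the members of its set of priors.

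\begin{axiom}[Monotone Reduction Consistency]\label{ax:mrc}
Let $\succsim$ accept $\alpha$ and $\alpha'$, with $\alpha(A)\ge\alpha'(A)$. If $\succsim_A$ accepts $\alpha'_A$, then it accepts $\alpha_A$.
\end{axiom}

\begin{theorem}\label{thm:suff}
Assume Axioms \ref{ax:meu} and \ref{ax:con}. If Weak Planning Consistency and Monotone Reduction Consistency hold at every nonnull event, then $\{\succsim_A\}$ has a PB representation.
\end{theorem}

This is the implication (i)$\Rightarrow$(ii) of Kovach's Theorem~1. That theorem also asserts the converse, for which no proof is given. The next example refutes it.

\begin{example}\label{ex:counter}
The preferences in Example~\ref{ex:nora} have a PB representation. They satisfy Axioms \ref{ax:meu} and \ref{ax:con}, since each $\succsim_B$ is MEU with the same utility and with priors concentrated on $B$. Take $A=\{1,2\}$, $\alpha=\pi_2$ and $\alpha'=\pi_3$. Both belong to $\C$, so $\succsim$ accepts them, and $\alpha(A)=.8>.4=\alpha'(A)$. Since $\alpha'_A=(\frac12,\frac12,0)$ is the only posterior, $f^{\alpha'_A}\sim_A f$ for every $f$. But $\alpha_A=(\frac34,\frac14,0)$, and for $f=(0,1,0)$,
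\[
u(f^{\alpha_A})=\tfrac14<\tfrac12=U_{\C_A}(f).
\]
Hence Monotone Reduction Consistency fails.\footnote{It also fails under ML in Kovach's own Example~1, where the third prior is $(.1,.3,.6)$. Take $\alpha=(.6,.2,.2)$ and $\alpha'=\frac13\alpha+\frac23(.1,.3,.6)=(\frac4{15},\frac4{15},\frac7{15})$.}
\end{example}

The trouble is that a posterior does not reveal which prior produced it. It reveals only that the most likely prior with that update passed the test. Kovach has a name for such priors, which he uses in his treatment of constant thresholds.

\begin{definition}
A randomization $\alpha$ is \textbf{$A$-maximal} if $\succsim$ accepts it and $\alpha(A)\ge\beta(A)$ for every $\beta$ that $\succsim$ accepts with $\beta_A=\alpha_A$.
\end{definition}

\begin{axiomprime}[Maximal Reduction Consistency]
Let $\alpha$ and $\alpha'$ be $A$-maximal, with $\alpha(A)\ge\alpha'(A)$. If $\succsim_A$ accepts $\alpha'_A$, then it accepts $\alpha_A$.
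\end{axiomprime}

This is Axiom~\ref{ax:mrc} restricted to fewer pairs. It is also the case $A=B$ of Axiom~\ref{ax:mlrc} below. Kovach identifies that case with Axiom~\ref{ax:mrc}, so the following may well be the theorem he intended.

\begin{theorem}\label{thm:equiv}
Under Axioms \ref{ax:meu} and \ref{ax:con}, the following are equivalent:
\begin{itemize}
\item[(i)] Weak Planning Consistency and Maximal Reduction Consistency hold at every nonnull event;
\item[(ii)] $\{\succsim_A\}$ has a PB representation.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:equiv} implies Theorem~\ref{thm:suff}. I prove Theorem~\ref{thm:suff} directly as well, because after the two lemmas it takes only three sentences.

\begin{remark}
Kovach's cutoff is the supremum of the likelihoods of the \emph{incompatible} priors. That set may be empty and need not be closed. His proof therefore treats FB as a separate case, through the condition of \citet{Pires}, and needs an argument by contradiction for compatible priors below the cutoff. It also takes priors exactly at the cutoff to be compatible, which does not follow from the definition of a supremum alone. The set of \emph{compatible} priors is nonempty and compact, and in Theorem~\ref{thm:suff} none of these three issues arises. Under the weaker axiom of Theorem~\ref{thm:equiv} only the last one does, and a small mixture settles it.
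\end{remark}

\section{Further consequences of the argument}\label{sec:further}

\subsection{The strength of the original axiom}

The next result says exactly what the original axioms characterize. It also shows that the failure of the converse is not peculiar to ML.

\begin{proposition}\label{prop:strong}
Assume Axioms \ref{ax:meu} and \ref{ax:con}, and let $A$ be nonnull.
\begin{itemize}
\item[(a)] Axioms \ref{ax:wpc} and \ref{ax:mrc} hold at $A$ if and only if there is $\rho(A)$ such that $\C_A=\C_A^\rho$ and every $\pi\in\C$ with $\pi_A\in\C_A$ passes the test.
\item[(b)] If they hold at $A$ and $\C$ has nonempty interior in $\Delta(S)$, then $\C_A=\C_A^{FB}$ or $\C_A=\C_A^{ML}$.
\end{itemize}
\end{proposition}

Nora's set of priors has nonempty interior, as does the set in Kovach's Example~1. For these sets, every PB rule strictly between FB and ML violates Monotone Reduction Consistency.

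\subsection{A common threshold for all events}

Kovach's Theorem~3 characterizes constant PB representations. It is correct as stated, and the proof of Theorem~\ref{thm:equiv} extends to it with one change. Its axiom is the following.\footnote{The number $m_A$ is revealed by preferences: if $x\succ y$, it is the unique weight with $m_Ay+(1-m_A)x\sim yAx$.}

\begin{axiom}[Monotone Likelihood Reduction Consistency]\label{ax:mlrc}
Let $A$ and $B$ be nonnull, $\alpha$ be $A$-maximal and $\alpha'$ be $B$-maximal, with $\alpha(A)/m_A\ge\alpha'(B)/m_B$. If $\succsim_B$ accepts $\alpha'_B$, then $\succsim_A$ accepts $\alpha_A$.
\end{axiom}

\begin{theorem}\label{thm:const}
Under Axioms \ref{ax:meu} and \ref{ax:con}, $\{\succsim_A\}$ has a constant PB representation if and only if Axiom~\ref{ax:mlrc} holds and Weak Planning Consistency holds at every nonnull event.
\end{theorem}

\section{Conclusion}

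Kovach's axioms imply PB because a compact set of priors that is closed upward in likelihood is determined by its least likely member. PB does not imply his axioms, because a discarded prior can share its update with one that is kept. Once each posterior is represented by its most likely prior, the equivalence holds, both for event-dependent and for constant thresholds.

\appendix
\section{Proofs}

\begin{lemma}\label{lem:sep}
Let $K\subseteq\Delta(S)$ be nonempty, closed and convex, and let $\alpha\in\Delta(S)$. Then $\alpha\in K$ if and only if $u(f^\alpha)\ge U_K(f)$ for all $f\in\F$.
\end{lemma}

\begin{proof}
Since $u(f^\alpha)=\sum_s\alpha(s)u(f(s))$, the inequality holds when $\alpha\in K$. If $\alpha\notin K$, separation gives $a\in\R^S$ with $\alpha\cdot a<\min_{\pi\in K}\pi\cdot a$. This remains true if $a$ is scaled by a positive number and shifted by a constant. As $u(X)$ is a nondegenerate interval, we may therefore take $a=u\circ f$ for some act $f$.
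\end{proof}

\begin{lemma}\label{lem:plan}
Weak Planning Consistency holds at a nonnull event $A$ if and only if $\C_A\subseteq\C_A^{FB}$.
\end{lemma}

\begin{proof}
Put $K=\C_A^{FB}$. Under $\pi\in\C$, the expected utility of $fAx$ is
\[
u(x)+\pi(A)\big[u(f^{\pi_A})-u(x)\big].
\]
Hence $fAx\succsim x$ if and only if $U_K(f)\ge u(x)$. Since $U_K(f)\in u(X)$, the axiom says that $U_{\C_A}(f)\ge U_K(f)$ for all $f$. Equivalently, $u(f^\alpha)\ge U_K(f)$ for all $f$ and all $\alpha\in\C_A$. By Lemma~\ref{lem:sep}, this is $\C_A\subseteq K$.
\end{proof}

For the rest of the appendix, fix a nonnull $A$ and let
\[
\D_A:=\{\pi\in\C\mid\pi_A\in\C_A\}
\]
be the set of compatible priors. It is compact because $\pi\mapsto\pi_A$ is continuous on $\C$. By Lemma~\ref{lem:plan}, Weak Planning Consistency is equivalent to
\begin{equation}\label{eq:onto}
\C_A=\{\pi_A\mid\pi\in\D_A\}.
\end{equation}
By Lemma~\ref{lem:sep}, Monotone Reduction Consistency is equivalent to
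\begin{equation}\label{eq:up}
\alpha'\in\D_A,\quad \alpha\in\C,\quad \alpha(A)\ge\alpha'(A)\quad\Longrightarrow\quad\alpha\in\D_A,
\end{equation}
and Maximal Reduction Consistency is \eqref{eq:up} for $A$-maximal $\alpha$ and $\alpha'$.

\subsection{Proof of Theorem \ref{thm:suff}}

\begin{proof}
The compact set $\D_A$ is nonempty by \eqref{eq:onto}, so some $\alpha'\in\D_A$ minimizes the likelihood over it. By \eqref{eq:up}, $\D_A=\{\pi\in\C\mid\pi(A)\ge\alpha'(A)\}$. By \eqref{eq:onto}, $\C_A=\C_A^\rho$ with $\rho(A)=\alpha'(A)/m_A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equiv}}

\begin{proof}
(ii)$\Rightarrow$(i). Since $\C_A=\C_A^\rho\subseteq\C_A^{FB}$, Lemma~\ref{lem:plan} gives Weak Planning Consistency. Let $\alpha'\in\D_A$ be $A$-maximal. Some prior with update $\alpha'_A$ passes the test, so $\alpha'$ passes. Any $\alpha\in\C$ with $\alpha(A)\ge\alpha'(A)$ then passes too, and so lies in $\D_A$.

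(i)$\Rightarrow$(ii). For $\pi\in\C$, let $\pi^*$ maximize the likelihood over the compact set $\{\nu\in\C\mid\nu_A=\pi_A\}$. Then $\pi^*$ is $A$-maximal, and it is compatible exactly when $\pi$ is. By \eqref{eq:onto}, $\D_A$ is nonempty. Put
\[
t_A:=\inf_{\mu\in\D_A}\mu^*(A),\qquad \rho(A):=t_A/m_A\in[0,1].
\]
By \eqref{eq:onto}, each element of $\C_A$ is the update of $\mu^*$ for some $\mu\in\D_A$, and $\mu^*$ passes the test. Hence $\C_A\subseteq\C_A^\rho$.

For the other inclusion, I show that every $\pi\in\C\setminus\D_A$ fails the test. The contrapositive of Maximal Reduction Consistency gives
\begin{equation}\label{eq:gap}
\nu(A)\le\nu^*(A)<\mu^*(A)\qquad\text{for all }\nu\in\C\setminus\D_A\text{ and }\mu\in\D_A.
\end{equation}
Pick $\mu\in\D_A$ and let $\nu=(1-\lambda)\pi+\lambda\mu^*$. Since $\D_A$ is closed, $\nu\in\C\setminus\D_A$ for small $\lambda>0$. Applied to $\pi$, \eqref{eq:gap} gives $\pi(A)<\mu^*(A)$, so $\pi(A)<\nu(A)$. Applied to $\nu$, it gives $\nu(A)\le t_A$. Thus $\pi(A)<t_A$.
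\end{proof}

\subsection{Proof of Proposition \ref{prop:strong}}

\begin{proof}
(a) The ``only if'' part is the proof of Theorem~\ref{thm:suff}. Conversely, the stated condition makes $\D_A$ the set of priors that pass the test, so \eqref{eq:onto} and \eqref{eq:up} hold.

(b) By (a), $\D_A=\{\pi\in\C\mid\pi(A)\ge t\}$ for some $t\le m_A$. If $\C_A$ is neither $\C_A^{FB}$ nor $\C_A^{ML}$, then $\min_{\pi\in\C}\pi(A)<t<m_A\le1$. The interior of $\C$ is convex and dense in $\C$, so it contains a prior $\pi$ with $\pi(A)=t$. For small $\varepsilon>0$, the point $\nu=\pi+\varepsilon(\pi-\pi_A)$ lies in $\C$. Its restriction to $A$ is proportional to $\pi_A$, so $\nu_A=\pi_A$ and $\nu\in\D_A$. But $\nu(A)=t-\varepsilon(1-t)<t$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:const}}

\begin{proof}
Suppose there is a representation with constant $\rho$. Lemma~\ref{lem:plan} gives Weak Planning Consistency. As in the proof of Theorem~\ref{thm:equiv}, a $B$-maximal $\alpha'\in\D_B$ has $\alpha'(B)/m_B\ge\rho$. So any $\alpha\in\C$ with $\alpha(A)/m_A\ge\alpha'(B)/m_B$ passes the test at $A$, which gives Axiom~\ref{ax:mlrc}.

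Conversely, Axiom~\ref{ax:mlrc} with $A=B$ is Maximal Reduction Consistency, so the proof of Theorem~\ref{thm:equiv} applies at each nonnull event. Let $\rho$ be the minimum of $t_B/m_B$ over nonnull $B$. Since $\rho m_A\le t_A$, we have $\C_A\subseteq\C_A^\rho$. Take $\pi\in\C\setminus\D_A$. That proof gives $\nu\in\C\setminus\D_A$ with $\pi(A)<\nu(A)$. By Axiom~\ref{ax:mlrc},
\[
\nu(A)/m_A\le\nu^*(A)/m_A<\alpha'(B)/m_B
\]
for every nonnull $B$ and every $B$-maximal $\alpha'\in\D_B$. Taking the infimum yields $\pi(A)<\nu(A)\le\rho m_A$. Hence $\C_A^\rho\subseteq\C_A$.
\end{proof}

\end{document}
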